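# A short proof of the Peters–Smit theorems on non-autonomous basins in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sequence of automorphisms of $\mathbb C^2$ with order of contact $k$ and uniform contraction bounds $C<D$. We give a short, elementary proof that its basin is biholomorphic to $\mathbb C^2$ when $D^{k+1}<C$. The linear parts need not be diagonal, so this one argument contains both main theorems of Peters and Smit.

## 1. Introduction

Let $f_0,f_1,\dots$ be holomorphic automorphisms of $\mathbb C^2$ such that, for some constants $0<C<D<1$,
$$C|z|\le |f_n(z)|\le D|z|\qquad (|z|\le 1,\ n\ge 0).\tag{1}$$
Write $F_n=f_{n-1}\circ\dots\circ f_0$, and use capital letters likewise for other sequences. The *basin* is the open set
$$\Omega(f)=\{z: F_n(z)\to0\}.$$
The sequence has *order of contact $k$* if $f_n(z)=A_nz+O(|z|^k)$ with $A_n$ linear. Order of contact $2$ is automatic, so we always take $k\ge2$.

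**Previous results.** The question whether $\Omega(f)\cong\mathbb C^2$ comes from Bedford's conjecture on stable manifolds. For a constant sequence the answer is classical [RR]. Wold [W] proved it when $D^2<C$, Sabiini [S] for order of contact $k$ and $D^k<C$, and Abbondandolo and Majer [AM] when $D^{2+\varepsilon}<C$ for a small $\varepsilon>0$. Peters and Smit [PS, Theorems 3 and 4] proved it, by two separate arguments, in these cases:

- **(A)** the order of contact is $k$, every $A_n$ is diagonal, and $D^{k+1}<C$;
- **(B)** $D^{11/5}<C$.

The strongest known result is that of Bera and Verma [BV], which needs no relation between $C$ and $D$ and holds in every dimension. In dimension two, their argument conjugates the sequence to Hénon maps up to high order. It then relies on Bera's study of Hénon basins through non-autonomous Green functions [B].

We prove the following.

**Theorem.** *Let $(f_n)$ be automorphisms of $\mathbb C^2$ that satisfy (1) and have order of contact $k$. If $D^{k+1}<C$, then $\Omega(f)$ is biholomorphic to $\mathbb C^2$.*

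This is (A) without the diagonal hypothesis. For $k=2$ it gives (B) with the exponent $11/5$ improved to $3$.

**What is new.** The statement is a special case of [BV], whose general theorem we do not reprove. The contribution is the proof. We rescale by linear maps defined through a one-step rule on singular values, after which every linear part is a positive Hermitian matrix. The diagonal and non-diagonal cases are then treated together, and all coefficients stay bounded, whereas in the proof of (B) in [PS] they grow exponentially. One linear recursion replaces the maps by polynomial automorphisms whose $n$-fold composition has degree $o(n)$. Their basin is all of $\mathbb C^2$ by the maximum principle.

No Hénon dynamics or pluripotential theory is needed, and no result from dynamics is quoted. The analytic tools are the Schwarz lemma, Cauchy's estimates, the maximum principle and Hadamard's three circles theorem.

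**Borrowed ideas.** Using triangular maps on long time intervals, called trains, is due to [AM]. Adapting the trains to the sequence is due to [PS], and our rescaling is modelled on their diagonal one. Lemma 1 adapts the argument by which Boc Thaler [BT, §2] shows that bounded plurisubharmonic functions on such basins are constant. Lemma 6 is a standard extension of the method of [RR] (compare [AM]), which we prove for completeness.

**Conventions.** We write $\mathbb B_r$ for the closed Euclidean ball of radius $r$ about $0$. All $O(\cdot)$ estimates are uniform in $n$. We use twice the following consequence of connectedness: if an automorphism $F$ fixes $0$, then
$$|F|\ge a \text{ on } \partial\mathbb B_r\quad\Longrightarrow\quad F(\mathbb B_r)\supset\mathbb B_a.\tag{2}$$

## 2. Rescaling

Since $D^{k+1}<C$, we can fix $\rho$ with $D<\rho<\min(1,C/D^k)$. Put
$$\theta=D/\rho<1,\qquad c=\min(\rho,\,C\theta^{-k}).$$
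Then $\rho^{k+1}<c$. Fix also $\gamma\in(\rho,1)$ and $\beta$ with $\gamma^{k+1}<\beta<c$.

We construct invertible matrices $T_n$ whose singular values $s_n\ge t_n$ satisfy
$$s_n^k\le t_n\le s_n\le1.\tag{3}$$
Geometrically, we push the ellipsoid $T_n\mathbb B_1$ forward by $A_n/\rho$, and lengthen its short axis whenever (3) would fail.

Let $T_0=I$. Given $T_n$, let $s\ge t$ be the singular values of $M_n=\rho^{-1}A_nT_n$. By (1) we have $C|z|\le|A_nz|\le D|z|$, so
$$(C/\rho)s_n\le s\le\theta s_n,\qquad (C/\rho)t_n\le t\le\theta t_n.$$
Choose a complex line $\ell_n$ on which $|M_nz|=t|z|$. Let $R_n$ be the identity on $\ell_n^\perp$ and multiplication by $\mu_n=\max(1,s^k/t)$ on $\ell_n$. Set
$$T_{n+1}=M_nR_n.$$
Then $s_{n+1}=s$ and $t_{n+1}=\max(t,s^k)$, and $|T_{n+1}z|=t_{n+1}|z|$ on $\ell_n$. Thus (3) persists. Since $s^k\le\theta^ks_n^k\le\theta t_n$, we also have
$$Cs_n\le s_{n+1}\le\theta s_n,\qquad Ct_n\le t_{n+1}\le\theta t_n.\tag{4}$$

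Define $\tilde f_n=T_{n+1}^{-1}\circ f_n\circ T_n$. Its linear part is
$$B_n=\rho R_n^{-1}.$$
This matrix has eigenvalue $\rho$ on $\ell_n^\perp$ and eigenvalue $\rho/\mu_n$ on $\ell_n$. The latter lies in $[c,\rho]$, because
$$\rho t/s^k\ge Ct_n/(\theta s_n)^k\ge C\theta^{-k}.$$

The Schwarz lemma gives $|f_n(z)-A_nz|\le2|z|^k$ on $\mathbb B_1$. Hence, by (3) and (4),
$$|\tilde f_n(z)-B_nz|\le \frac{2s_n^k}{t_{n+1}}|z|^k\le\frac2C|z|^k\qquad(z\in\mathbb B_1).$$

Now let $(\varphi_n)$ be any sequence of automorphisms with $\varphi_n(z)=B_nz+O(|z|^k)$ on $\mathbb B_1$, for example $(\tilde f_n)$. Cauchy's estimates give
$$\beta|z-w|\le|\varphi_n(z)-\varphi_n(w)|\le\gamma|z-w|$$
on a small ball independent of $n$. By (2), there is therefore $r\in(0,1)$ such that
$$\text{on }\mathbb B_r,\text{ every }\varphi_n\text{ is }\gamma\text{-Lipschitz and every }\varphi_n^{-1}\text{ is }\beta^{-1}\text{-Lipschitz.}\tag{5}$$
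In particular $\Omega(\varphi)$ is open, and orbits in it are $O(\gamma^n)$, uniformly on compact subsets.

**Lemma 1.** $\Omega(\tilde f)=\Omega(f)$.

*Proof.* We have $\tilde F_n=T_n^{-1}F_n$. Since $\|T_n\|\le1$, it follows that $\Omega(\tilde f)\subset\Omega(f)$.

For the converse, define for nonempty compact $K\subset\Omega(f)$
$$\chi(K)=\limsup_{n\to\infty}\ \max_K|\tilde F_n|^{1/n},\qquad \chi^*=\sup_K\chi(K).$$
Since $F_n\to0$ uniformly on $K$ and $\|T_n^{-1}\|\le C^{-n}$, we have $\chi^*\le1/C$. By (5), $\chi(\mathbb B_r)\le\gamma$.

Given $K$, choose $N\ge1$ with $F_N(K)\subset\mathbb B_r$. Consider the preimages under $F_{2N}$ of the three balls of radii
$$rC^{2N}<rD^N<r.$$
By (1) and (2), the first preimage lies in $\mathbb B_r$, the second contains $K$, and the third is a compact subset of $\Omega(f)$. Apply the three circles theorem to $\tilde F_n\circ F_{2N}^{-1}$ on each complex line through $0$, and let $n\to\infty$. This gives
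$$\chi(K)\le\gamma^{\eta}(\chi^*)^{1-\eta},\qquad \eta=\frac{\log D}{2\log C}\in(0,1).$$
As $\eta$ does not depend on $K$, taking the supremum gives $\chi^*\le\gamma<1$. Hence $\tilde F_n\to0$ on $\Omega(f)$. ∎

## 3. Trains

Call a time $n$ *round* if $t_n/s_n\ge\theta^{n/3}$. Time $0$ is round. The round times cut $\{0,1,2,\dots\}$ into intervals $[q,q')$, called *trains*, where $q$ is round and $q'$ is the next round time, or $\infty$ if there is none.

Call $n$ *active* if $\mu_n>1$. If $n$ is active then $t_{n+1}=s_{n+1}^k$, and otherwise $B_n=\rho I$. A train is *active* if it contains an active time. Let $\nu(n)$ be the number of active trains that meet $[0,n)$.

**Lemma 2.** $k^{\nu(n)}=o(n)$.

*Proof.* Write $s_n=\theta^{n+a_n}$ and $t_n=\theta^{n+b_n}$. By (4), the sequences $a_n$ and $b_n$ are nondecreasing, and $0\le b_n\le\Lambda n$ with $\Lambda=\log C/\log\theta>1$.

Let $[q,q')$ be a finite active train. Since $q$ is round, $a_q\ge b_q-q/3$. For some $p$ with $q<p\le q'$ we have $t_p=s_p^k$, that is, $b_p=ka_p+(k-1)p$. Since $k\ge2$,
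$$b_{q'}\ge b_p\ge k\Big(b_q-\frac q3\Big)+(k-1)(q+1)\ge kb_q+\frac q3+1\ge\lambda b_q+1,$$
where $\lambda=k+1/(3\Lambda)$.

At least $\nu(n)-1$ active trains end by time $n$. Hence $\lambda^{\nu(n)-2}\le\Lambda n$ for $n\ge1$. As $\lambda>k$, we get $k^{\nu(n)}=O(n^{\log k/\log\lambda})=o(n)$. ∎

Let $d$ be the chordal metric on complex lines through $0$. Thus $d(\ell,\ell')$ is the length of the component orthogonal to $\ell'$ of a unit vector in $\ell$.

**Lemma 3.** *There are lines $L_n$ such that $d(L_n,\ell_n)\to0$, and $B_nL_n=L_{n+1}$ whenever $n$ and $n+1$ lie in the same train.*

*Proof.* For a unit vector $v\in\ell_{n-1}$,
$$s_{n+1}\,d(\ell_{n-1},\ell_n)\le|M_nv|\le|T_nv|=t_n.$$
So if $n$ is not round, (4) gives $d(\ell_{n-1},\ell_n)\le C^{-1}\theta^{n/3}$.

On a finite train, put $L_n=\ell_n$ at the last time, and define $L_n=B_n^{-1}L_{n+1}=R_nL_{n+1}$ backwards. The map $R_n$ preserves the component orthogonal to $\ell_n$ and shortens no vector, so it does not increase the distance of a line to $\ell_n$. Therefore, when $n$ and $n+1$ lie in the train,
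$$d(L_n,\ell_n)\le d(L_{n+1},\ell_n)\le d(L_{n+1},\ell_{n+1})+C^{-1}\theta^{(n+1)/3}.$$
It follows that $d(L_n,\ell_n)\le C^{-1}\sum_{j>n}\theta^{j/3}$.

On an infinite train $[q,\infty)$, do the same on $[q,N)$ and let $N\to\infty$ along a subsequence for which $L_q$ converges. Then every $L_n$ converges, and the same bound holds. ∎

## 4. A polynomial model

Let $V$ be the space of homogeneous polynomial maps $\mathbb C^2\to\mathbb C^2$ of degree $k$, with the $L^2$ inner product of the unit sphere. In any unitary coordinates $(x,y)$, the maps $(x^iy^j,0)$ and $(0,x^iy^j)$ with $i+j=k$ form an orthogonal basis.

For a line $L=\mathbb Cv$, let $V_L\subset V$ be spanned by $z\mapsto\det(z,v)^k\,v$. A *shear along $L$* is a map $\mathrm{id}+S$ with $S\in V_L$. Shears along $L$ form a group, since
$$(\mathrm{id}+S)\circ(\mathrm{id}+S')=\mathrm{id}+S+S'.$$
For an invertible matrix $B$, the map $B\circ(\mathrm{id}+S)\circ B^{-1}$ is a shear along $BL$.

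Let $P_n\in V$ be the degree $k$ part of $\tilde f_n$. The sequence $(P_n)$ is bounded.

**Lemma 4.** *There are bounded sequences $H_n\in V$ and $S_n\in V_{L_n}$, with $S_n=0$ at inactive times, such that*
$$P_n-B_nS_n=B_nH_n-H_{n+1}\circ B_n.\tag{6}$$

*Proof.* Define $E_n:V\to V$ by $E_nH=B_n^{-1}\circ H\circ B_n$. Let $\Pi_L$ be the orthogonal projection of $V$ with kernel $V_L$. Put $\Pi_n=\Pi_{L_n}$ if $n$ is active, and $\Pi_n=\mathrm{id}$ otherwise. We claim that
$$\limsup_{n\to\infty}\|\Pi_nE_n\|\le\rho^{k-1}<1.\tag{7}$$

If $n$ is inactive, then $E_n=\rho^{k-1}\mathrm{id}$. If $n$ is active, take unitary coordinates with $\ell_n=\{x=0\}$, so that $B_n=\operatorname{diag}(\rho,\kappa)$ with $c\le\kappa\le\rho$. Then $E_n$ multiplies $(x^iy^j,0)$ by $\rho^{i-1}\kappa^j$, and $(0,x^iy^j)$ by $\rho^i\kappa^{j-1}$. These factors are at most $\rho^{k-1}$, except for the one belonging to $(0,x^k)$, which spans $V_{\ell_n}$. Hence
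$$\|\Pi_{\ell_n}E_n\|\le\rho^{k-1},\qquad\|E_n\|\le\rho^k/c.$$
The map $L\mapsto\Pi_L$ is continuous on the compact space of lines, so $\|\Pi_{L_n}-\Pi_{\ell_n}\|\to0$ by Lemma 3. This proves (7).

By (7), the series
$$H_n=\sum_{j\ge n}(\Pi_nE_n)\cdots(\Pi_{j-1}E_{j-1})\,\Pi_j(B_j^{-1}P_j)$$
converges geometrically and is bounded in $n$. It satisfies $H_n=\Pi_n(E_nH_{n+1}+B_n^{-1}P_n)$. Thus
$$S_n=E_nH_{n+1}+B_n^{-1}P_n-H_n$$
is bounded, lies in $\ker\Pi_n$, and satisfies (6). ∎

Define polynomial automorphisms $g_n=B_n\circ(\mathrm{id}+S_n)$. After decreasing $r$, property (5) holds for both $(\tilde f_n)$ and $(g_n)$.

**Lemma 5.** $\Omega(g)=\mathbb C^2$.

*Proof.* Let $[q,m)$ be an initial segment of a train. By Lemma 3, the composition $g_{m-1}\circ\dots\circ g_q$ is one shear along $L_q$ followed by a linear map. So it has degree at most $k$, and it is linear if the train is inactive. By Lemma 2,
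$$d_n:=\deg G_n\le k^{\nu(n)}=o(n).$$

On $\mathbb B_r$ we have $|G_n|\le\gamma^n$. For a unit vector $e$, apply the maximum principle to $\zeta^{-d_n}G_n(\zeta e)$ on $\{|\zeta|\ge r\}\cup\{\infty\}$. This gives Bernstein's inequality
$$|G_n(z)|\le(|z|/r)^{d_n}\gamma^n\qquad(|z|\ge r).$$
The right side tends to $0$ for every fixed $z$. ∎

## 5. The biholomorphism

**Lemma 6.** $\Omega(\tilde f)$ *is biholomorphic to* $\Omega(g)$.

*Proof.* Put $h_n=\mathrm{id}+H_n$ and $\delta=\gamma^{k+1}<\beta$. By (6) and Cauchy's estimates,
$$h_{n+1}\circ\tilde f_n-g_n\circ h_n=O(|z|^{k+1})\tag{8}$$
near $0$. Call $z\in\Omega(\tilde f)$ and $w\in\Omega(g)$ *partners* if
$$|G_n(w)-h_n(\tilde F_n(z))|=O(\delta^n).$$

Exchanging $\tilde f$ with $g$ and replacing $H_n$ by $-H_n$ preserves (6), and hence (8). It also preserves the partner relation, because orbits are $O(\gamma^n)$, the maps $\mathrm{id}\pm H_n$ are uniformly Lipschitz on $\mathbb B_1$, and
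$$(\mathrm{id}\mp H_n)\circ(\mathrm{id}\pm H_n)=\mathrm{id}+O(|z|^{k+1}).$$
So it suffices to show, using only (5) and (8), that every $z$ has exactly one partner $\Phi(z)$ and that $\Phi$ is holomorphic. The symmetric statement then supplies a holomorphic inverse.

*Uniqueness.* Let $w,w'$ be partners of $z$. Choose $N$ such that both of their orbits stay in $\mathbb B_r$ from time $N$ on. By (5), for $n\ge N$,
$$|G_N(w)-G_N(w')|\le\beta^{N-n}|G_n(w)-G_n(w')|=O\big((\delta/\beta)^n\big).$$
Letting $n\to\infty$ gives $w=w'$.

*Existence.* Let $z$ range over a compact set $K\subset\Omega(\tilde f)$, and put $w_n=h_n(\tilde F_n(z))$. By (5) and (8) there are $M$ and $N$, depending only on $K$, such that
$$|w_n|\le M\gamma^n,\qquad|w_{n+1}-g_n(w_n)|\le M\delta^n\qquad(n\ge N).$$
Put $M'=M/(\beta-\delta)$, and increase $N$ until $M\gamma^N+M'\delta^N\le r$. Let $w_{n,m}=G_n\circ G_m^{-1}(w_m)$. We claim that
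$$|w_{n,m}-w_n|\le M'\delta^n\qquad(N\le n\le m),\tag{9}$$
so that in particular $w_{n,m}\in\mathbb B_r$.

The claim is trivial for $n=m$. If it holds for $n+1$, then $w_{n+1,m}$ and $g_n(w_n)$ both lie in $\mathbb B_r$, and (5) gives
$$|w_{n,m}-w_n|\le\beta^{-1}|w_{n+1,m}-g_n(w_n)|\le\beta^{-1}(M'\delta+M)\delta^n=M'\delta^n.$$
This proves (9) by downward induction.

For $m'\ge m\ge N$, (5) and (9) now give
$$|w_{N,m'}-w_{N,m}|\le\beta^{N-m}|w_{m,m'}-w_m|\le M'(\delta/\beta)^m.$$
Hence $G_m^{-1}(w_m)=G_N^{-1}(w_{N,m})$ converges uniformly on $K$. As $K$ was arbitrary, the limit $\Phi(z)$ is holomorphic on $\Omega(\tilde f)$. Letting $m\to\infty$ in (9) gives $|G_n(\Phi(z))-w_n|\le M'\delta^n$ for $n\ge N$. So $\Phi(z)$ lies in $\Omega(g)$ and is a partner of $z$. ∎

**Proof of the Theorem.** By Lemmas 1, 6 and 5,
$$\Omega(f)=\Omega(\tilde f)\cong\Omega(g)=\mathbb C^2.\qquad∎$$
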